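\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\KK}{\mathbb{K}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\dmn}{D_{m,n}^r}
\newcommand{\pmn}{P_{m,n}^r}
\newcommand{\fd}{\mathbf{F}_k(\dmn)}
\newcommand{\fp}{\mathbf{F}_k(\pmn)}
\newcommand{\comp}{\mathfrak{C}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\chara}{char}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\title[Short Proofs for Fano Schemes]{Short Proofs for Fano Schemes of Determinants and Permanents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chan and Ilten described the Fano scheme of lines on the variety of $m\times n$ matrices of rank less than $r$. They also decided when the Fano scheme of $k$-planes is smooth, irreducible, or (for $r=m$) connected, and when its permanental analogue is smooth. We give short, self-contained proofs of these theorems in their full generality. The main step is one tangent space calculation for both determinants and permanents, which torus weights reduce to a calculation with $2\times2$ matrices.
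\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Let $\KK$ be an algebraically closed field, let $2\le r\le m\le n$, and let $M$ be the space of $m\times n$ matrices over $\KK$. The $r\times r$ subdeterminants cut out a scheme $\dmn\subset\PP(M)$, and the $r\times r$ subpermanents cut out a scheme $\pmn$. Statements about permanents assume $\chara\KK\ne2$; those about determinants hold in every characteristic. The $k$-planes on these schemes are parametrized by the Fano schemes $\fd$ and $\fp$. We identify a $k$-plane with a $(k+1)$-dimensional subspace of $M$.

Our purpose is to give simpler proofs of the four main theorems of Chan and Ilten \cite[Theorems 1.1--1.4]{CI}, which we recall below with the same numbering. There are three simplifications.

First, we compute tangent spaces at coordinate subspaces one torus weight at a time. In each weight, the equations that we need read $\alpha=0$ or $\alpha=\pm\alpha'$, and only the sign distinguishes determinants from permanents. Second, we detect singularities by obstructed tangent vectors, and reducibility by passing to lines. So we never have to identify a component of a singular Fano scheme with $k>1$, and no tangent space calculation at its general points is needed. Third, we treat lines by taking the span of their kernel vectors, with no canonical form for pencils.

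\subsection{The Fano scheme $\fd$}
Throughout, $s$ is an integer with $0\le s\le r-1$, and
\[
t=r-1-s,\qquad \kappa(s)=mn-(m-s)(n-t)-1,\qquad \delta(s)=s(m-s)+t(n-t).
\]

\begin{theorem}\label{thm:lines}
There are exactly $r$ irreducible components of $\bF_1(\dmn)$, one of dimension $\delta(s)+2(\kappa(s)-1)$ for each $s$. For $m=n$ this number is $(n-r)(r-2)+2nr-n-5$. For $r>2$ any two components meet. For $r=m=n$ the scheme is a reduced local complete intersection of the expected dimension $2n^2-n-5$.
\end{theorem}

\begin{theorem}\label{thm:smooth}
For $1\le k<(r-1)n$, the scheme $\fd$ is
\begin{enumerate}[(a)]
\item smooth exactly when $k>(r-2)n$;
\item irreducible exactly when $m\ne n$ and $k>(r-2)n+m-r+1$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:connected}
For $r=m$ and $1\le k<(m-1)n$, the scheme $\fd$ is disconnected exactly when $m^2-2m<k\le\kappa(0)$, or some $s$ with $0<s<m-1$ satisfies
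\[
\kappa(s)-\min\{m-s-1,\ n-m+s\}<k\le\kappa(s).
\]
\end{theorem}

\subsection{The Fano scheme $\fp$}
For permanents, the threshold for smoothness moves up by one.

\begin{theorem}\label{thm:smoothp}
For $1\le k<(r-1)n$, the scheme $\fp$ is smooth exactly when $n=2$ or $k>(r-2)n+1$.
\end{theorem}

\subsection{Related work and organization}
We keep the framework of \cite{CI}, namely the compression spaces of \cite{EH} and the reduction to torus fixed points. We also borrow from \cite{CI} the bidiagonal pencil of Lemma~\ref{lemma:unique}, the convexity argument in the proof of Theorem~\ref{thm:connected}, and the $2\times3$ obstruction in Proposition~\ref{prop:singular}(b), which appears there for $r=2$. No result of \cite{CI} is assumed.

The use of matchings to study spaces of bounded rank goes back to Meshulam \cite{Mes}. The closest precedent for our tangent space calculation is due to Guterman, Meshulam and Spiridonov \cite[\S3]{GMS}. They classify the spaces of square matrices of bounded permanental rank and maximal dimension by evaluating on sparse matrices, and obtain the same relations $\alpha+\alpha'=0$. In the language of Section~\ref{sec:tangent}, theirs is a set-theoretic version of the permanental case with $s=r-1$ and no holes.

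The components of the set of singular square pencils were found by Waterhouse \cite{Wat}. For complex pencils of bounded rank they were found by De Ter\'an and Dopico \cite{DD}, and a short geometric proof, starting from a consequence of the Kronecker canonical form, is in \cite{DDL}. Mokhtar \cite{Mok} extended Theorem~\ref{thm:connected} to all $r\le m$ by means of unipotent fixed points. He also studied symmetric matrices, where he treats irreducibility together with lines, as we do here.

Beyond basic algebraic geometry, we use Borel's fixed point theorem and K\H{o}nig's theorem, both stated in \S\ref{subsec:fixed}. Section~\ref{sec:torus} concerns compression spaces and fixed points, and Section~\ref{sec:tangent} contains the local calculations. Theorems~\ref{thm:smooth}--\ref{thm:smoothp} are proved in Section~\ref{sec:smooth}. Theorem~\ref{thm:lines} is proved in Section~\ref{sec:lines}, which depends only on \S\ref{subsec:comp}. Section~\ref{sec:compare} compares the proofs with earlier ones.

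\section{Compression spaces and fixed points}\label{sec:torus}

We write $e_j$ for the standard basis vectors and $e_{ij}$ for the matrix units. On a chart of $\Gr(k+1,M)$ with universal basis $X_0,\dots,X_k$, the equations of $\fd$ or $\fp$ are the coefficients of the $r\times r$ determinants or permanents of $\sum x_iX_i$, viewed as polynomials in the $x_i$.

\subsection{Compression spaces}\label{subsec:comp}

\begin{defn}
Let $U\subset\KK^m$ be a space of row vectors of dimension $m-s$, and $V\subset\KK^n$ a space of column vectors of dimension $n-t$. We say that $(U,V)$ has \emph{type} $s$. Its \emph{compression space} is $E(U,V)=\{X\in M: UXV=0\}$, of dimension $\kappa(s)+1$.
\end{defn}

A matrix $X\in E(U,V)$ maps $V$ into the $s$-dimensional space $U^\perp$, so
\begin{equation}\label{eq:kernel}
\dim(V\cap\ker X)\ge n-t-s=n-r+1.
\end{equation}
In particular $X$ has rank less than $r$. Let $(U_s,V_s)$ be the pair of type $s$ spanned by the last basis vectors. Then $E_s=E(U_s,V_s)$ consists of the matrices
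\begin{equation}\label{eq:blocks}
\bordermatrix{ & t & n-t\cr s & * & C\cr m-s & B & 0}.
\end{equation}
These are supported on $s$ rows and $t$ columns, so every term of an $r\times r$ determinant or permanent vanishes on them. Thus $\Gr(k+1,E_s)$ lies in both Fano schemes.

For $k\le\kappa(s)$, let $I_k(s)$ be the variety of triples $(U,V,\Lambda)$ with $(U,V)$ of type $s$ and $\Lambda\in\Gr(k+1,E(U,V))$. It is a Grassmann bundle over a product of two Grassmannians, hence irreducible and projective, of dimension
\[
d_k(s)=\delta(s)+(k+1)(\kappa(s)-k).
\]
Its image in $\fd$ is a closed irreducible set $\comp_k(s)$. For $k>\kappa(s)$ we put $\comp_k(s)=\emptyset$.

To distinguish these sets, consider the pencil with bidiagonal blocks $C$ and $B$,
\[
L_s(z)=\sum_{i=1}^{s}(z\,e_{i,t+i}-e_{i,t+i+1})+\sum_{j=1}^{t}(z\,e_{s+j,j}-e_{s+j+1,j}).
\]
Its values span a two-dimensional space $L_s\subset E_s$.

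\begin{lemma}[cf.\ {\cite[Proposition 4.5]{CI}}]\label{lemma:unique}
If $L_s\subset E(U,V)$ for a pair $(U,V)$ of any type, then $(U,V)=(U_s,V_s)$.
\end{lemma}

\begin{proof}
For every $z\in\KK$ the matrix $L_s(z)$ has rank $r-1$, so its kernel lies in $V$ by \eqref{eq:kernel}. This kernel is spanned by $e_{t+1}+ze_{t+2}+\dots+z^se_r$ and $e_{r+1},\dots,e_n$. Letting $z$ vary gives $V_s\subset V$. Left kernels give $U_s\subset U$ in the same way. Both inclusions are equalities, since $\dim U+\dim V=m+n-r+1$ for every type.
\end{proof}

\begin{cor}\label{cor:dim}
If $1\le k\le\kappa(s)$, then $\comp_k(s)$ has dimension $d_k(s)$ and is not contained in $\comp_k(s')$ for any $s'\ne s$.
\end{cor}

\begin{proof}
A $k$-plane $\Lambda$ with $L_s\subset\Lambda\subset E_s$ has exactly one preimage in $I_k(s)$, and none in $I_k(s')$.
\end{proof}

The next fact is classical; see \cite[Chapter XII]{Gan} and \cite{EH}. Our proof uses only the opening idea of Kronecker's reduction, which is to look at the coefficients of polynomial kernel vectors.

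\begin{lemma}\label{lemma:pencil}
The sets $\comp_1(s)$ cover $\bF_1(\dmn)$.
\end{lemma}

\begin{proof}
Let $X,Y$ span a line on $\dmn$. Over $\KK(z)$, the kernel of $X+zY$ has dimension $d\ge n-r+1$. Let $V\subset\KK^n$ be the span of the coefficients of all polynomial vectors $\sum v_iz^i$ in this kernel, and put $W=XV$ and $s=\dim W$. The relations $Yv_i=-Xv_{i+1}$ show that $YV\subset W$. The map
\[
X+zY\colon V\otimes\KK(z)\longrightarrow W\otimes\KK(z)
\]
has a $d$-dimensional kernel, and it is surjective because it is so at $z=0$. Hence $n\ge\dim V=s+d\ge s+n-r+1$. This says that $s\le r-1$ and $\dim V\ge n-t$. So $X,Y\in E(W^\perp,V')$ for any $V'\subset V$ of dimension $n-t$.
\end{proof}

\subsection{Torus fixed points}\label{subsec:fixed}
Both Fano schemes are preserved by permutations of rows and of columns. They are also preserved by the torus $(\KK^*)^m\times(\KK^*)^n$, whose element $(\xi,\eta)$ multiplies $e_{ij}$ by $\xi_i\eta_j$. A \emph{matching} is a set of matrix positions, no two in the same row or column. We use the following two theorems.
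\begin{itemize}
\item (Borel \cite[Theorem 10.4]{Bor}.) A torus acting on a nonempty projective scheme over $\KK$ has a fixed point.
\item (K\H{o}nig \cite[Theorem 2.1.1]{Die}.) A set of positions containing no matching of size $r$ is covered by some rows and columns, $r-1$ in total.
\end{itemize}
By the first, each connected component of either Fano scheme contains a fixed point, and so does the singular locus if it is nonempty.

\begin{lemma}[cf.\ {\cite[Proposition 2.3]{CI}}]\label{lemma:fixed}
Every fixed point of $\fd$ or $\fp$ is a coordinate subspace $\Lambda_G=\langle e_{pq}:(p,q)\in G\rangle$. After permuting rows and columns, it lies in some $E_s$.
\end{lemma}

\begin{proof}
The characters $\xi_i\eta_j$ are distinct, which gives the first claim. A matching of size $r$ in $G$ would give a matrix in $\Lambda_G$ with an $r\times r$ permutation submatrix. So there is none, and K\H{o}nig's theorem applies.
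\end{proof}

\section{Tangent spaces and obstructions}\label{sec:tangent}

For $s\le r-2$, the space $E_s\cap E_{s+1}$ is supported on the first $s$ rows, the first $t-1$ columns and the position $(s+1,t)$. Its projective dimension is therefore
\begin{equation}\label{eq:lambda}
\lambda(s)=sn+(r-2-s)(m-s)\le(r-2)n,
\end{equation}
with equality for $s=r-2$. Given $k\ge1$, call $s$ \emph{isolated} if $k\le\kappa(s)$ and $k>\lambda(i)$ for each $i\in\{s-1,s\}$ with $0\le i\le r-2$. Call it \emph{strongly isolated} if moreover $k>\lambda(i)+1$ for these $i$. This section proves two results.

\begin{theorem}\label{thm:tangent}
Let $\Lambda=\Lambda_G\subset E_s$ be a coordinate subspace of dimension $k+1$.
\begin{enumerate}[(a)]
\item If $s$ is isolated, then $\dim T_\Lambda\fd\le\delta(s)+(k+1)(\kappa(s)-k)$.
\item If $s$ is strongly isolated, then $\dim T_\Lambda\fp\le(k+1)(\kappa(s)-k)$.
\end{enumerate}
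\end{theorem}

\begin{prop}\label{prop:singular}\leavevmode
\begin{enumerate}[(a)]
\item If $1\le k\le(r-2)n$, then $\fd$ and $\fp$ are singular.
\item If $k=(r-2)n+1$ and $n\ge3$, then $\fp$ is singular.
\end{enumerate}
\end{prop}

We work in the standard chart at $\Lambda_G$. Put $X_G=\sum_{(p,q)\in G}x_{pq}e_{pq}$, with independent variables $x_{pq}$. The chart consists of the matrices $X_G+A$, where $A$ is a matrix of linear forms in the $x_{pq}$ with zeros in the positions of $G$. Such an $A$ is tangent to $\fd$ or $\fp$ exactly when the $r\times r$ determinants or permanents of $X_G+\eps A$ vanish modulo $\eps^2$. We need one combinatorial observation.

\begin{lemma}\label{lemma:match}
Let $a\le b$, and mark some positions of an $a\times b$ array as holes. If there are fewer than $b$ holes, or none, then some matching of size $a$ avoids them.
\end{lemma}

\begin{proof}
We may assume $a>0$. The $b$ cyclic diagonals $\{(i,j):j-i\equiv d \pmod b\}$ are disjoint matchings of size $a$, and one of them has no hole.
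\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tangent}]
Call a position of $E_s$ outside $G$ a \emph{hole}. There are $h=\kappa(s)-k$ holes. Since $\lambda(s)=\kappa(s)-(m-s-1)$ and $\lambda(s-1)=\kappa(s)-(n-t-1)$, the hypothesis of (a) says that
\begin{equation}\label{eq:holes}
h<m-s-1\ \text{ if }t>0,\qquad h<n-t-1\ \text{ if }s>0.
\end{equation}
In (b), both bounds are smaller by one. Let $B$ and $C$ be the blocks of positions in \eqref{eq:blocks}; they have no row or column in common. By Lemma~\ref{lemma:match},
\begin{itemize}
\item[($*$)] $G\cap B$ contains a matching of size $t$ avoiding any given row, and $G\cap C$ contains a matching of size $s$ avoiding any given column.
\end{itemize}

Every $A$ supported on the holes is tangent to $\Gr(k+1,E_s)$, and so to the Fano scheme. These account for $(k+1)h$ dimensions. It remains to bound the space $N$ of tangent vectors supported on the zero block of \eqref{eq:blocks}.

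The torus preserves $N$, so $N$ is the sum of its weight spaces. The ambient space has basis $x_{pq}e_{ij}$, where $(p,q)\in G$, $i>s$ and $j>t$, and this vector has weight $\xi_i\eta_j/(\xi_p\eta_q)$. There are three kinds of weights.

\smallskip
\emph{Case 1: $p\ne i$ and $q\ne j$.} The weight determines $i,j,p,q$, so up to scaling the only candidate is $A=x_{pq}e_{ij}$. By ($*$), $G$ contains a matching $\mu$ of size $r-1$ avoiding row $i$ and column $j$. Take the determinant or permanent of $X_G+\eps A$ on the rows and columns of $\mu\cup\{(i,j)\}$. Its coefficient of $\eps$ is $\pm x_{pq}$ times the determinant or permanent of $X_G$ on the rows and columns of $\mu$. This is nonzero, as different matchings give different monomials. So these weights do not occur in $N$.

\smallskip
\emph{Case 2: $q=j$.} Then $p\le s$ and the weight is $\xi_i/\xi_p$. There are at most $s(m-s)$ such weights. An element of $N$ of this weight has the form
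\[
A=\sum_{j\in J}\alpha_jx_{pj}e_{ij},\qquad J=\{j>t:(p,j)\in G\},\quad \alpha_j\in\KK.
\]
Call distinct $j,j'\in J$ \emph{linked} if $G$ contains a matching $\mu$ of size $r-2$ avoiding rows $p,i$ and columns $j,j'$. For such a pair, set $x_{pj}$, $x_{pj'}$ and the variables of $\mu$ equal to $1$, and all other variables equal to $0$. Up to permutation and zero rows and columns, $X_G+\eps A$ becomes the direct sum of an identity matrix of size $r-2$ and
\[
\begin{pmatrix}1&1\\ \eps\alpha_j&\eps\alpha_{j'}\end{pmatrix}.
\]
Hence $\alpha_j=\alpha_{j'}$ for determinants, and $\alpha_j=-\alpha_{j'}$ for permanents.

Deleting row $p$ and columns $j,j'$ from $C$ leaves an $(s-1)\times(n-t-2)$ array. By ($*$) for $B$ and Lemma~\ref{lemma:match}, $j$ and $j'$ are linked if this array has fewer than $n-t-2$ holes, or none.

In (a) we have $h\le n-t-2$. If $C$ has no hole, or has one in row $p$, then all pairs are linked. Otherwise $J$ contains every column of $C$, and a column of $C$ with a hole is linked to all the others. Either way the $\alpha_j$ are all equal, so the weight space has dimension at most one.

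In (b) we have $h\le n-t-3$, so all pairs are linked and $|J|\ge3$. Any three elements of $J$ give $\alpha_j=-\alpha_{j'}=\alpha_{j''}=-\alpha_j$. As $\chara\KK\ne2$, we get $A=0$.

\smallskip
\emph{Case 3: $p=i$.} There are at most $t(n-t)$ such weights. This is the transpose of Case 2, in which we did not use $m\le n$.

\smallskip
Thus $\dim N\le s(m-s)+t(n-t)=\delta(s)$ in (a), and $N=0$ in (b).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:singular}]
On a smooth scheme, every point with values in $\KK[\eps]/\eps^2$ lifts to $\KK[\eps]/\eps^3$. In each case we give a tangent vector that does not lift.

(a) Here $r\ge3$. Put $X=\sum_{i=1}^{r-2}e_{i,i+2}$. Since $k\le\lambda(r-2)$, there is a $k$-plane $\Lambda$ with $X\in\Lambda\subset E_{r-2}\cap E_{r-1}$. The tangent space at $\Lambda$ contains $\Hom(\Lambda,E_{r-2}/\Lambda)$ and $\Hom(\Lambda,E_{r-1}/\Lambda)$, and hence their sum. So some tangent vector moves $X$ to $X+\eps(e_{r,1}+e_{r-1,2})$. A lift of this deformation would contain a matrix
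\[
X+\eps(e_{r,1}+e_{r-1,2})+\eps^2Y,\qquad Y\in M.
\]
Rows $r-1$ and $r$ of this matrix are divisible by $\eps$. Its leading $r\times r$ determinant and permanent are therefore $\pm\eps^2$ modulo $\eps^3$, whatever $Y$ is. So there is no lift.

(b) Let $G$ consist of the first $r-2$ rows and the positions $(r-1,1)$ and $(r-1,2)$, whose variables we call $x$ and $y$. Put $A=xe_{r-1,3}+xe_{r,1}-ye_{r,2}$. Rows $r-1$ and $r$ of $X_G+\eps A$ are
\[
\begin{pmatrix}x&y&\eps x&0&\cdots&0\\ \eps x&-\eps y&0&0&\cdots&0\end{pmatrix},
\]
and all later rows are zero. The $2\times2$ permanents of these two rows vanish modulo $\eps^2$, so $A$ is a tangent vector by Laplace expansion.

Suppose that $X_G+\eps A+\eps^2A'$ is a lift in our chart, and let $\ell$ be the $(r,3)$ entry of $A'$. The permanent on rows $r-1,r$ and columns $j,j'$ is now $\eps^2g_{jj'}$ for a quadratic form $g_{jj'}$, and
\[
g_{13}=x(\ell+x),\qquad g_{23}=y(\ell-x).
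\]
For every set $J$ of $r$ columns, Laplace expansion gives $\sum_{\{j,j'\}\subset J}g_{jj'}\,\pi_{J\setminus\{j,j'\}}=0$. Here the $\pi$'s are the maximal permanents of the first $r-2$ rows of $X_G$, with $\pi_\emptyset=1$. They are linearly independent and do not involve $x$ or $y$, so $x^2$ and $xy$ have coefficient zero in every $g_{jj'}$. The coefficient of $x$ in $\ell$ is then both $-1$ and $1$, a contradiction.
\end{proof}

\section{Smoothness, irreducibility and connectedness}\label{sec:smooth}

\subsection{The determinantal case}
Assume $1\le k<(r-1)n$. Then $k\le\kappa(r-1)$, so $\comp_k(r-1)$ is nonempty.

\begin{prop}\label{prop:isolated}
If $s$ is isolated, then $\comp_k(s)$ is a connected component of $\fd$ and consists of smooth points of $\fd$.
\end{prop}

\begin{proof}
Let $(U,V,\Lambda)$ be a torus fixed point of $I_k(s)$. All three are coordinate subspaces, so after permuting rows and columns $\Lambda\subset E_s$. By Theorem~\ref{thm:tangent}(a) and Corollary~\ref{cor:dim}, $\dim T_\Lambda\fd\le\dim\comp_k(s)$. Hence $\Lambda$ is a smooth point and $\comp_k(s)$ is an irreducible component. The preimage in $I_k(s)$ of the singular locus is closed, torus stable and without fixed points, so it is empty. Finally, an irreducible component consisting of smooth points meets no other component.
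\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:smooth}]
(a) If $k>(r-2)n$, then every $s$ with $k\le\kappa(s)$ is isolated, by \eqref{eq:lambda}. Each connected component meets some $\comp_k(s)$, by Lemma~\ref{lemma:fixed}. Proposition~\ref{prop:isolated} now shows that $\fd$ is the union of the $\comp_k(s)$ and is smooth. The converse is Proposition~\ref{prop:singular}(a).

(b) We claim that $\fd$ is irreducible exactly when
\begin{equation}\label{eq:irred}
k>\kappa(s)\quad\text{for all }s\le r-2.
\end{equation}
If \eqref{eq:irred} holds, then $k>\kappa(r-2)=(r-2)n+m-r+1$, and the proof of (a) gives $\fd=\comp_k(r-1)$.

Conversely, suppose that $\fd$ is irreducible. The pairs $L\subset\Lambda$, with $\Lambda\in\fd$ and $L$ a line, form a Grassmann bundle over it. The image of this bundle in $\bF_1(\dmn)$ is irreducible, so by Lemma~\ref{lemma:pencil} it lies in a single $\comp_1(s_0)$. This image contains $L_s$ whenever $k\le\kappa(s)$. By Lemma~\ref{lemma:unique}, every such $s$ equals $s_0$. Since $r-1$ is one of them, \eqref{eq:irred} follows.

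If $m=n$, then $\kappa(0)=\kappa(r-1)\ge k$, so \eqref{eq:irred} fails. If $m<n$, then
\[
\kappa(r-2)-\kappa(s)=(t-1)(n-m+s-1)\ge0\quad\text{for }s\le r-2,
\]
so \eqref{eq:irred} is equivalent to $k>\kappa(r-2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:connected}]
For $r=m$ we have $\lambda(0)=m^2-2m$ and $n-t-1=n-m+s$. In view of \eqref{eq:holes}, the condition in the theorem says that some $s\le m-2$ is isolated. In that case $\comp_k(s)$ is a connected component, and it does not contain $\comp_k(m-1)$ by Corollary~\ref{cor:dim}. So the scheme is disconnected.

Suppose that no $s\le m-2$ is isolated. By Lemma~\ref{lemma:fixed}, it suffices to connect each nonempty $\comp_k(s)$ with $s\le m-2$ to $\comp_k(m-1)$. We have $k\le\lambda(i)$ for some $i\in\{s-1,s\}$ with $0\le i\le m-2$. The function $\lambda$ is convex, so $k\le\lambda(j)$ holds either for all $i\le j\le m-2$ or for all $0\le j\le i$. Each such inequality makes $\comp_k(j)$ meet $\comp_k(j+1)$. In the first case we are done. In the second, $\comp_k(s)$ is connected to $\comp_k(0)$, and
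\[
k+1\le\lambda(0)+1=(m-1)^2=\dim(E_0\cap E_{m-1}),
\]
so $\comp_k(0)$ meets $\comp_k(m-1)$.
\end{proof}

\subsection{The permanental case}
Here the Grassmannians $\Gr(k+1,E_s)$ take the place of the $\comp_k(s)$.

\begin{proof}[Proof of Theorem~\ref{thm:smoothp}]
If $n=2$, changing the sign of one entry identifies $P^2_{2,2}$ with $D^2_{2,2}$, and Theorem~\ref{thm:smooth}(a) gives smoothness. Let $n\ge3$. If $k\le(r-2)n+1$, then $\fp$ is singular by Proposition~\ref{prop:singular}.

If $k>(r-2)n+1$, let $\Lambda$ be a fixed point. By Lemma~\ref{lemma:fixed} we may assume $\Lambda\subset E_s$, and $s$ is strongly isolated by \eqref{eq:lambda}. Theorem~\ref{thm:tangent}(b) gives $\dim T_\Lambda\fp\le\dim\Gr(k+1,E_s)$, so $\Lambda$ is a smooth point. The singular locus has no fixed point, and is therefore empty.
\end{proof}

\section{Fano schemes of lines}\label{sec:lines}

\begin{proof}[Proof of Theorem~\ref{thm:lines}]
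By Lemma~\ref{lemma:pencil} and Corollary~\ref{cor:dim}, the $r$ closed irreducible sets $\comp_1(s)$ cover $\bF_1(\dmn)$ and none contains another. They are therefore its components, and their dimensions are $d_1(s)=\delta(s)+2(\kappa(s)-1)$. For $m=n$ this is
\[
3n(s+t)-(s+t)^2-4=(n-r)(r-2)+2nr-n-5.
\]
If $r>2$, then every $E_s$ contains $e_{11}$ and $e_{12}$, so all the components have a common point.

Now let $r=m=n$. The scheme is locally cut out by $n+1$ equations in $\Gr(2,M)$, which is smooth of dimension $2n^2-4$. Every component has dimension $2n^2-n-5$, so the scheme is a local complete intersection of the expected dimension. A local complete intersection has no embedded components \cite[Chapter 18]{Eis}. To prove reducedness, it is thus enough to find a smooth point on each component.

We use $L_s\in\comp_1(s)$. The differential of the equations sends a deformation $L_s(z)+\eps(Y_0+zY_1)$ to the polynomial
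\[
\sum_{i,j}c_{ij}(z)\,(Y_0+zY_1)_{ij},
\]
where the $c_{ij}(z)$ are the cofactors of $L_s(z)$. Deleting the $i$th row of the block $B$ of $L_s(z)$ leaves determinant $\pm z^{i-1}$. Deleting the $j$th column of $C$ leaves $\pm z^{j-1}$. Hence
\[
c_{s+i,\,t+j}(z)=\pm z^{i+j-2}\qquad(1\le i\le t+1,\ 1\le j\le s+1).
\]
Up to sign, these include $1,z,\dots,z^{n-1}$. The differential therefore maps onto the polynomials of degree at most $n$. It has rank $n+1$, so $L_s$ is a smooth point.
\end{proof}

\section{Comparisons}\label{sec:compare}

The original proofs rest on two tangent space theorems \cite[Theorems 3.1 and 3.2]{CI}. These are proved by a case analysis of bidiagonal and tridiagonal matrices of linear forms, with six supporting lemmas and, for permanents, the primary decomposition of \cite{LS}. Fixed points are handled there by bringing them into those banded forms. Theorem~\ref{thm:tangent} keeps the torus action on the tangent space instead, and its only auxiliary result is the pigeonhole Lemma~\ref{lemma:match}. In addition, Corollary~\ref{cor:dim} replaces the calculation of a differential in \cite[Theorem 4.1]{CI}, and Lemma~\ref{lemma:pencil} replaces the Kronecker canonical form on which \cite{CI,DD,DDL} rely. The disconnectedness in Theorem~\ref{thm:connected} comes from the same calculation as smoothness, so the unipotent fixed loci of \cite{Mok} are not needed.

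The earlier methods also yield results beyond Theorems~\ref{thm:lines}--\ref{thm:smoothp}, which we have not reproved. Among them are the fact that $\comp_k(s)$ is an irreducible component for every $1\le k\le\kappa(s)$ \cite[Corollary 4.3]{CI}, and the connectedness criterion for $r<m$ in \cite{Mok}.

\end{document}
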